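# A short proof of the classification of geodesic orbit nilmanifolds associated with graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolayevsky proved that a nilmanifold associated with a graph is geodesic orbit if and only if it is naturally reductive, if and only if the graph is a disjoint union of complete graphs and the metric is semi-standard. We give a short elementary proof. The main observation is that, for a geodesic orbit metric, non-adjacent vertices have orthogonal neighbourhoods. The proof needs neither the description of the derivation algebra nor any genericity or continuity argument.

## 1. Introduction

### The theorem

Let $\Gamma$ be a finite simple graph on $\{1,\dots,n\}$, and write $i\sim j$ if $i$ and $j$ are adjacent. The real Lie algebra $\mathfrak n$ *associated with* $\Gamma$ has a basis consisting of vectors $e_1,\dots,e_n$ and central *edge vectors* $[e_i,e_j]$ ($i<j$, $i\sim j$), with $[e_i,e_j]=0$ whenever $i\not\sim j$. Any such basis is called *standard*.

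Fix an arbitrary inner product $(\cdot,\cdot)$ on $\mathfrak n$. Let $g$ be the corresponding left-invariant metric on the simply connected group $G$ with Lie algebra $\mathfrak n$.

The manifold $(G,g)$ is *geodesic orbit* if every geodesic is an orbit of a one-parameter group of isometries. It is *naturally reductive* if, for the identity component of its isometry group, the isotropy algebra has an isotropy-invariant complement $\mathfrak p$ with $([U,V]_{\mathfrak p},U)=0$ for all $U,V\in\mathfrak p$.

Put $\mathfrak z=[\mathfrak n,\mathfrak n]$ and $\mathfrak a=\mathfrak z^\perp$. For $X,Y\in\mathfrak a$, define $X\wedge Y\in\mathfrak{so}(\mathfrak a)$ by
$$(X\wedge Y)U=(X,U)Y-(Y,U)X.$$
For a subspace $W\subset\mathfrak a$, we identify $\mathfrak{so}(W)$ with the span of the $X\wedge Y$ with $X,Y\in W$. Let $B(K,L)=-\frac12\operatorname{Tr}(KL)$ be the usual invariant inner product on $\mathfrak{so}(\mathfrak a)$.

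Suppose that $\Gamma$ is a disjoint union of complete graphs. Let $C_0$ be the set of isolated vertices, and let $C_1,\dots,C_p$ be the components with at least two vertices. Call a standard basis *adapted* if $e_1,\dots,e_n$ is an orthonormal basis of $\mathfrak a$. For an adapted basis, put
$$\mathfrak a_\mu=\operatorname{span}\{e_i: i\in C_\mu\},\qquad \mathfrak k=\bigoplus_{\mu=1}^p\mathfrak{so}(\mathfrak a_\mu).$$
Let $\iota:\mathfrak z\to\mathfrak k$ be the linear isomorphism with $\iota[e_i,e_j]=e_i\wedge e_j$ for $i\sim j$. There is a unique $B$-symmetric positive definite operator $\Phi$ on $\mathfrak k$ such that
$$(Z,Z')=B(\Phi\,\iota Z,\iota Z')\qquad (Z,Z'\in\mathfrak z).\tag{1}$$
The metric is *semi-standard* if there is an adapted basis for which $\mathfrak k$ is a $B$-orthogonal sum of ideals on each of which $\Phi$ is scalar. This is the definition of [N], where $\iota$ appears as the map $J$ of the standard inner product.

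**Theorem** (Nikolayevsky [N]). *The following are equivalent.*

*(i) $(G,g)$ is geodesic orbit.*

*(ii) $(G,g)$ is naturally reductive.*

*(iii) $\Gamma$ is a disjoint union of complete graphs and $g$ is semi-standard.*

In case (iii), each $C_\mu$ with $\mu\ge1$ generates a free two-step nilpotent direct summand of $\mathfrak n$. Thus $G$ is a direct product of free two-step nilpotent groups and an abelian group.

### Previous work

The substance of the theorem is (i)⇒(iii). To my knowledge, the only previous proof of the full statement is that of [N]. Starting from Gordon's criteria [G], it has three stages.

1. It determines $\Gamma$ using Dani and Mainkar's description of the derivations of $\mathfrak n$ and their equivalence relation on vertices [DM].
2. It proves that the subspaces belonging to different components are orthogonal. This requires an open dense set of generic central vectors, obtained from a discriminant and an inductive perturbation of eigenvalues. It also requires a centraliser computation and a second genericity condition.
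3. It derives the identity $[K,\Phi K]=0$ by continuity and polarises it to determine $\Phi$.

Later, Nikolayevsky and Ziller [NZ, Lemma 3] gave a short proof of (i)⇒(ii) for any two-step nilmanifold whose space $\mathcal J$, defined in Section 2, contains a regular element of $\mathfrak{so}(\mathfrak a)$. That lemma does not cover the theorem. For three disjoint triangles, for example, every element of $\mathcal J$ has a kernel of dimension at least three, so none is regular.

### What is new

The contribution of this note is the proof. Its key is the orthogonality relation (4) below, which follows from one application of the Leibniz rule and the geodesic orbit condition. This relation shows at once that the components of $\Gamma$ are complete and that their subspaces are orthogonal. It replaces stages 1 and 2.

Because orthogonality is then known in advance, we can finish by testing the geodesic orbit condition on explicit tridiagonal matrices.

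Two ideas are retained from earlier work. Testing the condition on the vectors $e_i$ comes from [N]. Forcing the resulting derivation to agree with a suitable element of $\mathcal J$ is done in [N] and [NZ], in both cases with generic elements.

## 2. Preliminaries

Define the injective linear map $J:\mathfrak z\to\mathfrak{so}(\mathfrak a)$ by $(J_ZX,Y)=(Z,[X,Y])$, and let $\mathcal J$ be its image. Let $\mathfrak d$ be the Lie algebra of skew-symmetric derivations of $\mathfrak n$. Its elements preserve $\mathfrak z$, and hence also $\mathfrak a$.

As in [N], we use Gordon's two criteria [G, Theorems 2.10 and 2.5]. They hold for all two-step nilmanifolds, and their short derivation is recalled in the Appendix.

**(GO)** If $(G,g)$ is geodesic orbit, then for all $K\in\mathcal J$ and $X\in\mathfrak a$ there is $D\in\mathfrak d$ such that $DX=KX$ and $D|_{\mathfrak a}$ commutes with $K$.

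**(NR)** If every $K\in\mathcal J$ extends to an element of $\mathfrak d$, then $(G,g)$ is naturally reductive.

Projecting the vectors $e_i$ of a standard basis to $\mathfrak a$ does not change their brackets. So we may always assume that $e_1,\dots,e_n$ is a basis of $\mathfrak a$. Let $f_1,\dots,f_n\in\mathfrak a$ be the dual basis, so that $(f_i,e_j)=\delta_{ij}$. Evaluating on pairs of the $e_i$ gives
$$J_Z=\sum_{i<j,\ i\sim j}(Z,[e_i,e_j])\,f_i\wedge f_j .$$
The edge vectors form a basis of $\mathfrak z$, so the coefficients in this sum can be prescribed arbitrarily. Hence
$$\mathcal J=\operatorname{span}\{f_i\wedge f_j: i\sim j\},\qquad \mathcal Je_i=\operatorname{span}\{f_k:k\sim i\}.\tag{2}$$

The following lemma restates the definition of a semi-standard metric.

**Lemma.** *Let $\Gamma$ be a disjoint union of complete graphs, and suppose an adapted basis is given. Then $\mathcal J=\mathfrak k$, and every $K\in\mathfrak k$ extends to a derivation $\widehat K$ of $\mathfrak n$ by $\widehat KZ=\iota^{-1}[K,\iota Z]$ for $Z\in\mathfrak z$. The metric is semi-standard with respect to this basis if and only if every $\widehat K$ is skew-symmetric.*

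*Proof.* Here $f_i=e_i$, so $\mathcal J=\mathfrak k$ by (2). Write $X_\mu$ for the $\mathfrak a_\mu$-component of $X\in\mathfrak a$. Then $\widehat K$ is a derivation because
$$\iota[X,Y]=\sum_{\mu=1}^p X_\mu\wedge Y_\mu\qquad\text{and}\qquad [K,X\wedge Y]=KX\wedge Y+X\wedge KY.$$
Since $\operatorname{ad}K$ is $B$-skew-symmetric, (1) shows that $\widehat K$ is skew-symmetric if and only if $\operatorname{ad}K$ commutes with $\Phi$. This holds for all $K$ if and only if the eigenspaces of $\Phi$ are ideals. These eigenspaces are $B$-orthogonal, so this is the semi-standard condition. ∎

## 3. Proof of the theorem

The implication (iii)⇒(ii) is immediate from the Lemma and (NR). The implication (ii)⇒(i) holds for every homogeneous Riemannian manifold (see [KV]). Now assume (i).

### Step 1. Non-adjacent vertices have orthogonal neighbourhoods

Let $i\ne j$ be non-adjacent, and let $D\in\mathfrak d$. Then
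$$0=D[e_i,e_j]=[De_i,e_j]+[e_i,De_j].$$
The first summand is a combination of edge vectors at $j$, and the second is a combination of edge vectors at $i$. No edge contains both $i$ and $j$, so both summands vanish. By the definition of $J$, the equality $[De_i,e_j]=0$ says that
$$De_i\perp\mathcal Je_j.\tag{3}$$
By (GO), every vector of $\mathcal Je_i$ has the form $De_i$ with $D\in\mathfrak d$. Therefore
$$\mathcal Je_i\perp\mathcal Je_j\qquad\text{whenever } i\ne j\text{ and } i\not\sim j.\tag{4}$$

If such $i$ and $j$ had a common neighbour $k$, then (2) and (4) would give $f_k\perp f_k$. So no two vertices are at distance two, and **$\Gamma$ is a disjoint union of complete graphs**.

For $1\le\mu\le p$, put
$$W_\mu=\sum_{j\in C_\mu}\mathcal Je_j=\operatorname{span}\{f_k:k\in C_\mu\}=\{X\in\mathfrak a: X\perp e_i\text{ for all }i\notin C_\mu\}.$$
These spaces are mutually orthogonal by (4), and $\mathcal J=\bigoplus_{\mu=1}^p\mathfrak{so}(W_\mu)$ by (2). They are also $\mathfrak d$-invariant: for $D\in\mathfrak d$, $X\in W_\mu$ and $i\notin C_\mu$, relation (3) gives $(DX,e_i)=-(X,De_i)=0$.

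Let $W_0$ be the orthogonal complement of their sum in $\mathfrak a$. Choose an orthonormal basis $\{u_i:i\in C_\mu\}$ of each $W_\mu$, $0\le\mu\le p$. If $i\not\sim j$, then $\mathcal Ju_i\perp u_j$, that is, $[u_i,u_j]=0$. The remaining brackets $[u_i,u_j]$ ($i<j$, $i\sim j$) therefore span $\mathfrak z$, and there are $\dim\mathfrak z$ of them.

Thus **the $u_i$ define an adapted basis, and its blocks $\mathfrak a_\mu=W_\mu$ are $\mathfrak d$-invariant**. We use this basis from now on.

### Step 2. Every $\widehat K$ is skew-symmetric

Call $K\in\mathfrak k$ *cyclic* if each block $\mathfrak a_\mu$, $\mu\ge1$, is spanned by $X_\mu,KX_\mu,K^2X_\mu,\dots$ for some $X_\mu\in\mathfrak a_\mu$.

Given such a $K$, apply (GO) to $K$ and $X=X_1+\dots+X_p$ to obtain $D\in\mathfrak d$. Both $D$ and $K$ preserve the blocks, so $DX_\mu=KX_\mu$ for each $\mu$. Since they commute,
$$D(K^sX_\mu)=K^sDX_\mu=K(K^sX_\mu)\qquad(s\ge0).$$
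So the derivations $D$ and $\widehat K$ agree on $\mathfrak a_1\oplus\dots\oplus\mathfrak a_p$. They therefore agree on $\mathfrak z$, which is spanned by brackets of vectors of this space. Hence $\widehat K$ is skew-symmetric on $\mathfrak z$ as well as on $\mathfrak a$.

Since $K\mapsto\widehat K$ is linear, it remains to see that the cyclic elements span $\mathfrak k$. Given an edge $ij$, list the vertices of each $C_\mu$, $\mu\ge1$, in some order, placing $j$ immediately after $i$. Let $P$ be the sum of the $u_a\wedge u_b$ over all pairs in which $b$ immediately follows $a$ in one of these lists.

On each block, both $P$ and $P+u_i\wedge u_j$ are tridiagonal with all subdiagonal entries non-zero. So both are cyclic, with $X_\mu$ the first basis vector of the block. Their difference is $u_i\wedge u_j$, and these differences span $\mathfrak k$.

Thus every $\widehat K$ is skew-symmetric, and **$g$ is semi-standard** by the Lemma. This proves (iii). ∎

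## Appendix. Gordon's criteria

We recall why (GO) and (NR) hold. Nothing here is new or specific to graphs.

For $D\in\mathfrak d$ we have $(DZ,[X,Y])=-(Z,[DX,Y]+[X,DY])$, that is,
$$J_{DZ}=[D|_{\mathfrak a},J_Z].\tag{5}$$
For $U=X+Z$ with $X\in\mathfrak a$ and $Z\in\mathfrak z$, and for any $U'\in\mathfrak n$, we also have
$$([U,U']+DU',\,U)=(J_ZX-DU,\,U').\tag{6}$$
By Wilson's theorem [W], the identity component of the isometry group is $G\rtimes H$, where $H$ is the connected group of automorphisms with Lie algebra $\mathfrak d$.

*Proof of (GO).* By the geodesic lemma [KV, Proposition 2.1], the geodesic orbit property gives, for each $U$, an element $D\in\mathfrak d$ for which the left side of (6) vanishes for all $U'$. Then $DX=J_ZX$ and $DZ=0$. By (5), $D|_{\mathfrak a}$ commutes with $J_Z$. ∎

*Proof of (NR).* Let $D_Z\in\mathfrak d$ extend $J_Z$. Since $\mathfrak a$ generates $\mathfrak n$, this extension is unique and linear in $Z$. By (5), $D_ZZ=0$ and $[D,D_Z]=D_{DZ}$ for all $D\in\mathfrak d$. Hence
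$$\mathfrak p=\{X+Z+D_Z: X\in\mathfrak a,\ Z\in\mathfrak z\}$$
is an $H$-invariant complement to $\mathfrak d$, identified isometrically with $\mathfrak n$ by projection along $\mathfrak d$.

For $U=X+Z$ and $U'=X'+Z'$, the $\mathfrak n$-component of $[U+D_Z,\,U'+D_{Z'}]$ is $[U,U']+D_ZU'-D_{Z'}U$. This is orthogonal to $U$ by (6), because $D_ZU=J_ZX$ and $D_{Z'}$ is skew-symmetric. ∎
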